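\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[text={440pt,575pt},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cox}[1]{\mathtt{#1}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dep}{dep}

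\begin{document}
\title[Independence of left and right descents]{Asymptotic independence of left and right descent sets in finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a uniformly random element of a finite Coxeter group. We compare, in total variation, the joint law of the descent sets of $w$ and $w^{-1}$ with the product of its marginals. For an irreducible group of rank $n\ge3$, the distance is of order exactly $1/n$. For an arbitrary sequence of groups, we give a necessary and sufficient condition for it to tend to zero. In the classical types, asymptotic independence extends to all inversions of height at most $n^{1/20-\varepsilon}$. Hence every limit theorem for the local structure of a random permutation, Gaussian or not, has a two-sided version. This explains and strengthens the central limit theorems of Vatutin, Chatterjee--Diaconis and R\"ottger on which the work of Br\"uck--R\"ottger and F\'eray is based.

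\smallskip
\noindent\textbf{Keywords.} Coxeter groups, Descent sets, Total variation distance, Consecutive patterns, Kazhdan--Lusztig cells
\end{abstract}

\maketitle

\section{Introduction}
A random permutation determines its inverse, but local statistics of the two are known to fluctuate almost independently. So far, this has been expressed through limit theorems for particular counts. The aim of this article is to show that the independence already holds for the structures that are being counted.

A permutation $w\in\Sym(n)$ has a descent at $i$ if $w(i)>w(i+1)$. We write $\Des(w)$ for the set of descents and $\des(w)$ for their number. Both notions make sense in every finite Coxeter group, see Section~\ref{s:prelim}. Kahle and Stump \cite{KS} asked for which sequences of such groups the statistic $t(w)=\des(w)+\des(w^{-1})$ of a uniform element satisfies a central limit theorem (CLT). Br\"uck and R\"ottger \cite{BR} showed, under a hypothesis that F\'eray \cite{Fer} later removed, that this happens precisely when the variance diverges. A central difficulty in their work is the dependence between the two summands.

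We determine the size of this dependence for the entire descent sets. For random variables $X$ and $Y$, let $\dep(X,Y)$ be the total variation distance between their joint law and the product of their laws. For a finite Coxeter group $W$, put
\[
\delta(W)\coloneqq\sum_{W'}\frac1{\rk(W')^2}+\sum_{\cox I_2(m)}\frac1m ,
\]
where the first sum runs over the non-dihedral irreducible components of $W$ and the second one over the dihedral components. Our main result is the following.

\begin{theorem}\label{t:main}
Let $(W_n)_n$ be a sequence of finite Coxeter groups and let $w_n\in W_n$ be uniformly distributed. Then the following are equivalent:
\begin{enumerate}
\item $\dep(\Des(w_n),\Des(w_n^{-1}))\to0$;
\item $\delta(W_n)\to0$.
\end{enumerate}
The distance tends to $1$ if and only if $\delta(W_n)\to\infty$. Moreover, there are absolute constants $c,C>0$ such that a uniform element $w$ of any irreducible non-dihedral group $W$ satisfies
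\[
\frac c{\rk(W)}\le\dep(\Des(w),\Des(w^{-1}))\le\frac C{\rk(W)} .
\]
\end{theorem}

Descents are the inversions of height one. Let $\Inv_k(w)$ be the set of inversions of $w$ of height at most $k$; its cardinality was studied by Meier--Stump \cite{MS}. For a permutation, $\Inv_k(w)$ records the relative order of every $k+1$ consecutive entries. Our second result says that independence persists for all of this information, even if $k$ grows like a power of the rank.

\begin{theorem}\label{t:local}
Let $W$ be of type $\cox A_{n-1}$, $\cox B_n$ or $\cox D_n$ with $n\ge4$, and let $w\in W$ be uniformly distributed. There is an absolute constant $C$ such that for all $k\ge1$,
\[
\dep(\Inv_k(w),\Inv_k(w^{-1}))\le\frac{Ck^{20}(\log n)^{10}}n .
\]
\end{theorem}

For fixed $k$, this rate is optimal up to the logarithm, by Theorem~\ref{t:main}. A polynomial restriction on $k$ is necessary, because the distance tends to $1$ if $k\ge6\sqrt n$ (Remark~\ref{r:range}). We do not determine the critical exponent. In Appendix~\ref{a:cells}, we also show that $\Des(w^{-1})$ is asymptotically independent of the Kazhdan--Lusztig left cell of $w$. In particular, the descent set of a random permutation is asymptotically independent of its Robinson--Schensted insertion tableau.

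Earlier results concern the numbers of descents and similar sums. Vatutin \cite{Vat} proved that $\des(w)$ and $\des(w^{-1})$ are asymptotically independent Gaussians in type $\cox A$. Other proofs were found by Chatterjee--Diaconis \cite{CD}, who also treated sums of bounded local terms in $w$ and $w^{-1}$, and by \"Ozdemir \cite{Oz}. R\"ottger \cite{Ro} obtained the CLT for $t$ in types $\cox B$ and $\cox D$. Finer asymptotics for the two numbers are given in \cite{BBFR}, and Mallows distributions are considered in \cite{He,Sun}. We are not aware of an earlier result in total variation for the sets themselves. Such a result places no restriction on the statistics: they need not be sums, bounded or asymptotically normal.

The two theorems have separate proofs. For Theorem~\ref{t:local}, we cut the one-line notation into blocks at random places, chosen so that the relative orders inside the blocks determine $\Inv_k(w)$ with high probability. This turns the problem into one about parabolic double cosets. We treat it with switchings, in the manner of McKay \cite{McK}, and with the Efron--Stein inequality \cite{ES}. The blocks have at least logarithmic length, so this method does not give the exact order needed for Theorem~\ref{t:main}. There we use the descent characters of Solomon \cite{Sol}. Their scalar products count elements with given left and right descent sets, as was exploited in type $\cox A$ by Foulkes \cite{Fou} and, for alternating permutations, by Stanley \cite{Sta}. The new ingredient is a sharp second moment bound for these characters at a random descent set.

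\subsection*{Structure of article}
Section~\ref{s:prelim} fixes the notation. Section~\ref{s:patterns} studies elements whose inversions are prescribed on a parabolic subsystem on each side. These estimates yield Theorem~\ref{t:local} in Section~\ref{s:ES}. Section~\ref{s:char} contains the character bound, and Section~\ref{s:main} gives the proof of Theorem~\ref{t:main} together with consequences and examples. The appendix deals with cells and with the two-sided Coxeter complex.

\section{Preliminaries}\label{s:prelim}

\subsection{Distances and O-notation}
The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Constants implied by $O(\cdot)$ are absolute as well, and $f\asymp g$ means $cg\le f\le Cg$. We write $[n]=\{1,\dots,n\}$ and use that $(n)_r\coloneqq n(n-1)\cdots(n-r+1)\ge(n/e)^r$ for $r\le n$.

Let $X,Y$ take finitely many values, let $\mu$ be their joint law and let $\nu$ be the product of their laws. Besides $\dep=\frac12\sum|\mu-\nu|$, we use the Hellinger distance $H=H(X,Y)$, defined by $H^2=\sum(\sqrt\mu-\sqrt\nu)^2$. The \emph{affinity} $1-H^2/2=\sum\sqrt{\mu\nu}$ is multiplicative over independent pairs, and
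\begin{equation}\label{e:hell}
H^2/2\le\dep\le\sqrt{1-(1-H^2/2)^2}\le H .
\end{equation}
Replacing $X$ and $Y$ by $f(X)$ and $g(Y)$ does not increase $\dep$.

\subsection{Coxeter groups}
We refer to \cite{Hum} for the facts in this subsection. A finite Coxeter group $W$ acts on a Euclidean space with a root system $\Phi$, positive roots $\Phi^+$ and simple roots $S$. Its rank is $\rk(W)=|S|$. An irreducible group of rank two is called dihedral and is of type $\cox I_2(m)$ for some $m\ge3$. For $w\in W$, let
\[
\Inv(w)\coloneqq\{\beta\in\Phi^+\mid w\beta\notin\Phi^+\},\qquad\Des(w)\coloneqq\Inv(w)\cap S .
\]
For $I\subseteq S$, let $W_I$ be the parabolic subgroup and $\Phi_I$ its root system. The elements of $W_I$ preserve the sign of each root outside $\Phi_I$. We call $\Inv(w)\cap\Phi_I$ the \emph{$I$-pattern} of $w$, and regard $I$ as part of this datum. There are $|W_I|$ such patterns, and each occurs exactly once in every coset $wW_I$. We write $w\models x$ if $w$ has the pattern $x$.

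For $K\subseteq S$, let $F_K$ be the set of points $v$ with $\langle\alpha,v\rangle>0$ for $\alpha\in K$ and $\langle\alpha,v\rangle=0$ for $\alpha\in S\setminus K$. Every point of $F_K$ has stabiliser $W_{S\setminus K}$. The \emph{faces} $wF_K$ partition the space, and every $W$-orbit meets every closed chamber exactly once.

\subsection{The classical groups}
In Sections~\ref{s:patterns}--\ref{s:char}, the group $W$ is of type $\cox A_{n-1}$, $\cox B_n$ or $\cox D_n$ and acts on $\mathbb R^n$ by signed permutations. Its simple roots are $\alpha_i=e_{i+1}-e_i$ for $1\le i<n$, together with $\alpha_0=e_1$ in type $\cox B$ and $\alpha_0=e_1+e_2$ in type $\cox D$. The \emph{support} of a root is the set of its non-zero coordinates, and its \emph{height} is the sum of its coefficients with respect to $S$. A positive root of height at most $k$ either has the form $e_j-e_i$ with $j-i\le k$, or is supported in $[k+1]$.

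Let $U$ be uniform in the cube $[-1,1]^n$. As the cube is $W$-invariant, the chamber containing $U$ is uniform. Thus $U$ determines a uniform element $w\in W$ through
\[
\Inv(w)=\{\beta\in\Phi^+\mid\langle\beta,U\rangle<0\}.
\]
Accordingly, we put $\Des(v)\coloneqq\{\alpha\in S\mid\langle\alpha,v\rangle<0\}$ for $v\in\mathbb R^n$. When proving upper bounds, we may and do assume that $n$ is large.

\section{Parabolic patterns on both sides}\label{s:patterns}

\subsection{A weight on double cosets}
Let $x$ be an $I$-pattern and $y$ a $J$-pattern. We define
\[
\omega_{x,y}(w)\coloneqq\#\{(u,v)\in W_I\times W_J\mid v^{-1}wu\models x,\ u^{-1}w^{-1}v\models y\}.
\]
If $w$ is uniform, then so is $v^{-1}wu$. Hence
\begin{equation}\label{e:Lambda}
\Lambda(x,y)\coloneqq\EE\,\omega_{x,y}(w)=\frac{\PP(w\models x,\ w^{-1}\models y)}{\PP(w\models x)\,\PP(w^{-1}\models y)} .
\end{equation}

\begin{lemma}\label{l:weight}
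The weight has the following properties.
\begin{enumerate}
\item The value $\omega_{x,y}(w)$ depends on $w$ only through the restrictions of $w$ to $\Phi_I$ and of $w^{-1}$ to $\Phi_J$. It equals $1$ if $I$ or $J$ is empty.
\item We have $\omega_{x,y}(w)\le|W_I\cap w^{-1}W_Jw|$.
\item Let $I=I_0\sqcup I_1$ and $J=J_0\sqcup J_1$ be decompositions into orthogonal parts, and let $x_0,x_1,y_0,y_1$ be the restricted patterns. If $w\Phi_{I_0}\cap\Phi_{J_1}=w\Phi_{I_1}\cap\Phi_{J_0}=\emptyset$, then $\omega_{x,y}(w)=\omega_{x_0,y_0}(w)\,\omega_{x_1,y_1}(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is immediate from the definition.

Each element of $W_JwW_I$ can be written as $v^{-1}wu$ in exactly $|W_I\cap w^{-1}W_Jw|$ ways. For (2), it therefore suffices to show that at most one element $\tilde w$ of this double coset satisfies $\tilde w\models x$ and $\tilde w^{-1}\models y$. Fix $\xi\in F_{S\setminus J}$. For $\beta\in\Phi_I$, the number $\langle\beta,\tilde w^{-1}\xi\rangle$ is zero or has the sign of $\tilde w\beta$. So $\tilde w^{-1}\xi$ lies in a closed chamber of $W_I$ that depends only on $x$. It also lies in the $W_I$-orbit of $w^{-1}\xi$. This determines the point $\tilde w^{-1}\xi$, and hence the coset $\tilde w^{-1}W_J$. Only one element of this coset has the pattern $y$.

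For (3), write $u=u_0u_1$ and $v=v_0v_1$ according to the decompositions. If $\beta\in\Phi_{I_0}$, then $u\beta=u_0\beta$, and the root $v_0^{-1}wu_0\beta$ is not in $\Phi_{J_1}$. So $v^{-1}wu\beta$ has the same sign as $v_0^{-1}wu_0\beta$. The same argument applies to $I_1$, $J_0$ and $J_1$. The conditions on $(u,v)$ thus split into those defining $\omega_{x_0,y_0}$ and those defining $\omega_{x_1,y_1}$.
\end{proof}

\subsection{Switchings}
Fix two partitions of $[n]$ into intervals whose lengths lie between $L/7$ and $L$. We call their parts \emph{rows} and \emph{columns}, respectively. Let $I$ be the set of simple roots that are supported in a single row, and define $J$ in the same way from the columns. Let $x$ be an $I$-pattern and $y$ a $J$-pattern. To \emph{forget} a row means to delete its simple roots from $I$ and to restrict $x$ accordingly; likewise for columns.

The \emph{points} of $w$ are the pairs $(i,w(i))$. For a row $A$ and a column $B$, the \emph{cell} $(A,B)$ contains the points with $i\in A$ and $|w(i)|\in B$. The cell in the first row and first column is the \emph{corner}. A cell is \emph{crowded} if it contains at least two points, or if it is the corner and contains at least one. A row or column without crowded cells is \emph{clean}.

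If $w$ maps a root of $\Phi_I$ supported in $A$ to a root of $\Phi_J$ supported in $B$, then $(A,B)$ is crowded. So by Lemma~\ref{l:weight},
\begin{equation}\label{e:forget}
\text{forgetting a row or column that is clean for $w$ does not change $\omega_{x,y}(w)$.}
\end{equation}
For a set $z$ of points, put $g(z)\coloneqq\prod2^rr!$, where the product runs over the cells and $r$ is the number of points of $z$ in the cell. An element of $W_I\cap w^{-1}W_Jw$ permutes the positions of each cell up to sign, and it can change signs only in the corner. Hence it acts trivially on cells that are not crowded, and
\begin{equation}\label{e:g}
\omega_{x,y}(w)\le g(z(w)),
\end{equation}
where $z(w)$ is the set of all points of $w$ in crowded cells. Both \eqref{e:forget} and \eqref{e:g} remain true after some rows and columns have been forgotten. The cells always refer to the original partitions.

\begin{proposition}\label{p:switch}
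There are constants $c,C>0$ such that the following holds if $\log n\le L\le cn^{1/3}$. Let $\omega$ be the weight obtained from $\omega_{x,y}$ by forgetting any rows and columns. Then $\EE\omega>0$, and the probability measure $\mu$ on $W$ that is proportional to $\omega$ satisfies:
\begin{enumerate}
\item any given row or column fails to be clean with probability at most $CL^3/n$;
\item if $(A,B)$ is not the corner, then $\mu(\text{neither $A$ nor $B$ is clean})\le CL^6/n^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\gamma\coloneqq8L^2/n$. Summing over all possible sets $z$ of $r$ points in one given cell, we have
\begin{equation}\label{e:cell}
\sum_zg(z)(2/n)^r\le\binom Lr(2L)^r\,2^rr!\,(2/n)^r\le\gamma^r .
\end{equation}
There are at most $(7n/L)^2$ cells. So, summing over all possible values $z$ of $z(w)$,
\begin{equation}\label{e:all}
\sum_zg(z)(2e/n)^{|z|}\le(1+2e\gamma)\bigl(1+2(e\gamma)^2\bigr)^{(7n/L)^2}\le e^{C_1L^2}
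\end{equation}
for an absolute constant $C_1$. Let $m\coloneqq\lceil C_2L^2\rceil$, where $C_2$ is a large constant; the constant $c$ is chosen afterwards.

\emph{Step 1: Removing crowded cells.} Call a set $\cS$ of crowded cells \emph{closed} if no other crowded cell shares a row or a column with a member of $\cS$. For a set $z$ of points, let $E_z$ be the event that $|z(w)|\le m$ and that $z$ is the content of a closed set $\cS$. We claim that
\begin{equation}\label{e:switch}
\EE(\omega\one_{E_z})\le g(z)(2/n)^{|z|}\,\EE\omega .
\end{equation}
Let $w\in E_z$. We go through the points of $z$ in a fixed order, and exchange the entry of each one with the entry of a partner point. The row and the column of the partner must be clean for $w$, must not be the first row or column, and must not belong to an earlier partner. In addition, the two new points must land in cells that are currently empty. These rules exclude at most $2L(2m+1)+2L^2\le n/2$ partners. So there are at least $(n/2)^{|z|}$ ways to carry out all exchanges.

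Let $w'\in W$ be the result. Its crowded cells are exactly those of $w$ outside $\cS$. From $w'$ and $z$ we recover $w$ and the partners, because each entry of $z$ now stands at the position of its partner.

Call a row or column \emph{touched} if it contains a point of $z$ or a partner. Let $\omega_1$ be the weight that retains only the touched rows and columns of $\omega$, and let $\omega_0$ retain only the others. All crowded cells of $w$ in touched rows or columns belong to $\cS$. By Lemma~\ref{l:weight}(3) and the argument for \eqref{e:g},
\[
\omega(w)=\omega_0(w)\omega_1(w)\le\omega_0(w)g(z).
\]
All touched rows and columns are clean for $w'$, so $\omega(w')=\omega_0(w')$ by \eqref{e:forget}. Finally, $\omega_0(w')=\omega_0(w)$ by Lemma~\ref{l:weight}(1). Summing over $w$ and over the choices of partners gives \eqref{e:switch}.

\emph{Step 2: There are few crowded points.} A uniform element contains a given set $z$ of points with probability at most $(e/n)^{|z|}$. Thus \eqref{e:all} gives
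\begin{equation}\label{e:tail}
\EE\bigl(g(z(w))\one_{|z(w)|>m}\bigr)\le2^{-m}e^{C_1L^2}.
\end{equation}
In particular, $\PP(|z(w)|\le m)\ge1/2$. If we apply the exchanges of Step~1 to all of $z(w)$, then $z(w')$ is empty. This shows $\PP(z(w)=z)\le(2/n)^{|z|}\,\PP(z(w)=\emptyset)$ for $|z|\le m$. By \eqref{e:all}, we get $\PP(z(w)=\emptyset)\ge\frac12e^{-C_1L^2}$. Since $\omega(w)=1$ if $z(w)=\emptyset$, the same lower bound holds for $\EE\omega$. Now \eqref{e:g}, \eqref{e:tail} and $L\ge\log n$ yield
\[
\mu(|z(w)|>m)\le2^{1-m}e^{2C_1L^2}\le n^{-2}.
\]

\emph{Step 3: Summing over closed sets.} Fix $A$ and $B$. Let $\cS$ be the smallest closed set that contains all crowded cells in $A$ and in $B$. Consider the graph whose vertices are the non-corner cells and one extra vertex. Two cells are adjacent if they share a row or column, and the extra vertex is adjacent to the cells in $A$, in $B$, in the first row and in the first column. The non-corner cells of $\cS$ together with the extra vertex form a connected set. The degrees are at most $\Delta\coloneqq28n/L$. By the standard bound on the number of connected sets through a given vertex, there are at most $(e\Delta)^q$ possibilities for the non-corner cells of $\cS$ if their number is $q$.

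We sum \eqref{e:switch} over the contents of these cells. By \eqref{e:cell}, each non-corner cell contributes a factor of at most $2\gamma^2$, and the corner, if present, contributes at most $2\gamma$. Put $\eta\coloneqq2e\Delta\gamma^2\asymp L^3/n$. For small $c$ we have $\eta\le1/2$, and $\gamma=O(\eta)$. Together with Step~2, we obtain
\[
\mu(\cS\ne\emptyset)=O(\eta),\qquad\mu(|\cS|\ge2)=O(\eta^2).
\]
The first estimate proves (1). If neither $A$ nor $B$ is clean and $|\cS|=1$, then $\cS=\{(A,B)\}$. For a non-corner cell this has probability at most $2\gamma^2+n^{-2}=O(\eta^2)$, which proves (2).
\end{proof}

\section{Independence via the Efron--Stein inequality}\label{s:ES}
No fixed partition into short rows captures all of $\Inv_k(w)$, since some roots straddle the cuts. We therefore let the cuts depend on $w$. Put
\[
b\coloneqq\lceil C_3k^4\log n\rceil,\qquad D\coloneqq\lceil5\log n\rceil,\qquad L\coloneqq14Db,
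\]
where $C_3$ is a large constant. Then $L\asymp k^4(\log n)^2$, so Theorem~\ref{t:local} asserts a bound of $O(L^5/n)$. We may assume that $L^5/n$ is smaller than any given absolute constant. In particular, Proposition~\ref{p:switch} applies.

Partition $[n]$ into intervals, called \emph{zones}, with lengths between $6Db$ and $12Db$. In each zone, divide the positions from the $(2Db+1)$-st to the $4Db$-th into $2D$ intervals of length $b$, called \emph{units}. Group these into $D$ consecutive pairs. The boundary between the two units of a pair is a \emph{candidate}.

For a position $i$ in a unit, let $r_i\in[b]$ be the rank of $U_i$ among the coordinates of $U$ in that unit. A candidate is \emph{safe} if $|r_i-r_j|>b/(8k^2)$ whenever $i$ is one of the $k$ positions before it and $j$ is one of the $k$ positions after it. We cut each zone at its first safe candidate, or at its first candidate if none is safe. This partitions $[n]$ into rows with lengths between $L/7$ and $L$. Let $I(w)$ be the set of simple roots supported in a single row, and let $x(w)$ be the $I(w)$-pattern of $w$.

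\begin{lemma}\label{l:cuts}
The random pattern $x(w)$ has the following properties.
\begin{enumerate}
\item For every value $x$ that it takes, $\{w\mid x(w)=x\}=\{w\mid w\models x\}$.
\item Let $x^a(w)$ arise from $x(w)$ by forgetting the two rows that meet the $a$-th zone. Then $x^a(w)$ does not depend on the coordinates of $U$ in this zone.
\item There is a function $\varphi$ such that $\Inv_k(w)=\varphi(x(w))$ with probability $1-O(n^{-2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every unit lies in a single row. So $w\models x$ determines all ranks $r_i$, and these determine the cuts. This gives (1). Item (2) holds because each cut depends only on its own zone.

Ranks in different units are independent and uniform on $[b]$. A candidate is therefore unsafe with probability at most $k^2(1/(4k^2)+1/b)\le1/2$, independently of the other candidates. So a given zone has no safe candidate with probability at most $2^{-D}\le n^{-3}$. Conditionally on $U_i$, the variable $r_i-1$ is binomial with parameters $b-1$ and $(U_i+1)/2$. If $C_3$ is large, Hoeffding's inequality gives
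\[
\PP\Bigl(\Bigl|\frac{r_i}b-\frac{U_i+1}2\Bigr|>\frac1{16k^2}\Bigr)\le n^{-3}.
\]
With probability $1-O(n^{-2})$, all cuts are safe and none of these deviations occurs. In that case, $U_i<U_j$ is equivalent to $r_i<r_j$ whenever $i<j\le i+k$ lie on different sides of a cut. All other roots of height at most $k$ belong to $\Phi_{I(w)}$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
By Lemma~\ref{l:cuts}(3), it suffices to show $\dep(x(w),x(w^{-1}))=O(L^5/n)$. By Lemma~\ref{l:cuts}(1) and \eqref{e:Lambda}, the joint law of these two variables has density $\Lambda$ with respect to the product of their laws. Let $U$ and $V$ be independent uniform points of the cube, let $x$ and $y$ be the patterns they produce, and write $\Lambda=\Lambda(x,y)$. Then $\EE(\Lambda\mid U)=\EE(\Lambda\mid V)=1$, and it suffices to prove
\begin{equation}\label{e:chi}
\EE(\Lambda-1)^2=O(L^{10}/n^2).
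\end{equation}

Let $E_a$ be the operator that averages over the coordinates of $U$ in the $a$-th zone, and define $E'_{a'}$ in the same way for $V$. These are commuting orthogonal projections, so $1-\prod_aE_a\le\sum_a(1-E_a)$, and likewise for the $E'_{a'}$. This is the Efron--Stein inequality. Applying it to both families gives
\[
\EE(\Lambda-1)^2\le\sum_{a,a'}\EE\bigl((1-E_a)(1-E'_{a'})\Lambda\bigr)^2\le\sum_{a,a'}\EE R_{a,a'}^2,
\]
where
\[
R_{a,a'}\coloneqq\Lambda(x,y)-\Lambda(x^a,y)-\Lambda(x,y^{a'})+\Lambda(x^a,y^{a'}).
\]
For the second inequality, note that $(1-E_a)(1-E'_{a'})$ annihilates the last three terms of $R_{a,a'}$, by Lemma~\ref{l:cuts}(2).

Now fix $x$ and $y$, and express the four terms as means of weights via \eqref{e:Lambda}. If the two forgotten rows and the two forgotten columns are all clean, the four weights agree by \eqref{e:forget}. By Proposition~\ref{p:switch}(1), this event carries at least half of the mass of each weight. So each of the four terms is at most $2\Lambda$.

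The alternating sum of the four weights vanishes as soon as both rows are clean, and also as soon as both columns are clean. Applying Proposition~\ref{p:switch} to each of the four weights, we find
\[
|R_{a,a'}|\le CL^6n^{-2}\Lambda\quad\text{for }(a,a')\ne(1,1),\qquad|R_{1,1}|\le CL^3n^{-1}\Lambda .
\]
There are $O(n/L)$ zones, so
\[
\EE(\Lambda-1)^2\le\frac{CL^{10}}{n^2}\,\EE\Lambda^2=\frac{CL^{10}}{n^2}\bigl(1+\EE(\Lambda-1)^2\bigr).
\]
As $L^5/n$ is small, \eqref{e:chi} follows.
\end{proof}

\begin{remark}\label{r:range}
Let $k\ge6\sqrt n$. Partition $[n]$ into intervals with lengths between $3\sqrt n$ and $6\sqrt n$, and let $I$ be the set of all $\alpha_i$ with $i\ge1$ that are supported in one interval. The $I$-pattern is a function of $\Inv_k$. The product of the laws of the $I$-patterns of $w$ and $w^{-1}$ is uniform on $|W_I|^2\ge(9n/e^2)^n$ pairs. Their joint law is supported on at most $2^nn!=o((9n/e^2)^n)$ pairs. Hence $\dep(\Inv_k(w),\Inv_k(w^{-1}))\to1$.
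\end{remark}

\section{Second moments of descent characters}\label{s:char}
For $K\subseteq S$, let $\pi_K$ be the permutation character of $W$ on $W/W_{S\setminus K}$. Solomon's \emph{descent characters} \cite{Sol} are
\[
\chi_I\coloneqq\sum_{K\subseteq I}(-1)^{|I\setminus K|}\pi_K .
\]
The scalar product $\langle\pi_K,\pi_{K'}\rangle$ counts double cosets. Their minimal representatives are the elements with $\Des(w)\subseteq K$ and $\Des(w^{-1})\subseteq K'$. By inclusion--exclusion, $\langle\chi_I,\chi_J\rangle$ is the number of $w$ with $\Des(w)=I$ and $\Des(w^{-1})=J$. Put $p(I)\coloneqq\PP(\Des(w)=I)=\chi_I(1)/|W|$ and
\[
\sigma(I)\coloneqq\sum_{g\ne1}\Bigl(\frac{\chi_I(g)}{\chi_I(1)}\Bigr)^2 .
\]
Separating the term $g=1$ in the scalar product and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{e:CS}
\Bigl(\frac{\PP(\Des(w)=I,\ \Des(w^{-1})=J)}{p(I)p(J)}-1\Bigr)^2\le\sigma(I)\sigma(J).
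\end{equation}
The goal of this section is the following estimate.

\begin{theorem}\label{t:sigma}
There is a family $\mathcal T$ of subsets of $S$ such that
\[
\sum_{I\notin\mathcal T}p(I)=O(n^{-2})\qquad\text{and}\qquad\sum_{I\in\mathcal T}p(I)\sigma(I)=O(n^{-1}).
\]
\end{theorem}

Some sets have to be excluded, as $p(\emptyset)\sigma(\emptyset)=1-1/|W|$.

\subsection{A formula with tied coordinates}
For $M\subseteq S$, let $Z_M$ be the orthogonal complement of $M$ and let $U^M$ be uniform in $Z_M\cap[-1,1]^n$. Put
\[
p_M(I)\coloneqq\PP(\Des(U^M)=I\setminus M),
\]
so that $p_\emptyset=p$. The fixed space of an element $g\in W$ is a union of faces, so it lies in the $W$-orbit $\cO$ of some $Z_M$. For such an orbit, let $m_\cO\coloneqq|W_M|$ be the order of the pointwise stabiliser of any of its members, and define
\[
T_\cO(I)\coloneqq\sum_{M:\,Z_M\in\cO}(-1)^{|I\cap M|}\,\frac{p_M(I)}{p(I)} .
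\]
The next lemma is a geometric form of the Murnaghan--Nakayama rule for ribbons.

\begin{lemma}\label{l:ties}
If the fixed space of $g$ lies in $\cO$, then $\chi_I(g)/\chi_I(1)=T_\cO(I)/(|\cO|m_\cO)$. Consequently,
\begin{equation}\label{e:orbits}
\sigma(I)\le\sum_{\cO\ne\{\mathbb R^n\}}\frac{T_\cO(I)^2}{|\cO|m_\cO}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z$ be the fixed space of $g$. Then $\pi_K(g)$ is the number of faces $uF_K$ contained in $Z$. The faces of full dimension in $Z$ are the $uF_{S\setminus M}$ with $uZ_M=Z$. For each $M$ with $Z_M\in\cO$, there are $|W|/(|\cO|m_\cO)$ of them.

Choose $\xi$ uniformly in $Z\cap[-1,1]^n$. Starting in any face contained in $Z$ and moving slightly in the direction $\xi$, we almost surely enter a well-defined face of full dimension in $Z$. The face $uF_{S\setminus M}$ is entered precisely from the faces $uF_K$ with $\Des(u^{-1}\xi)\subseteq K\subseteq S\setminus M$. As $u^{-1}\xi$ is distributed like $U^M$, taking expectations gives
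\[
\pi_K(g)=\frac{|W|}{|\cO|m_\cO}\sum_{M:\,Z_M\in\cO}\PP\bigl(\Des(U^M)\subseteq K\subseteq S\setminus M\bigr).
\]
For $N\subseteq S\setminus M$, the sum of $(-1)^{|I\setminus K|}$ over all $K$ with $N\subseteq K\subseteq I\setminus M$ equals $(-1)^{|I\cap M|}$ if $N=I\setminus M$, and vanishes otherwise. This proves the formula. At most $|\cO|m_\cO$ elements have their fixed space in $\cO$, which gives \eqref{e:orbits}.
\end{proof}

The two-element supports of the roots in $M$ link the coordinates into intervals, on which the coordinates of $U^M$ agree up to sign. They vanish on the first interval if $\alpha_0\in M$ in type $\cox B$, or if $\alpha_0,\alpha_1\in M$ in type $\cox D$. In these cases let $z$ be the length of the first interval, and otherwise let $z=0$. For $r\ge2$, let $a_r$ be the number of non-vanishing intervals of length $r$. We call $(z,a_2,a_3,\dots)$ the \emph{shape} of $M$. The coordinates in all these intervals are \emph{tied}, and their number is $\tau=z+\sum_rra_r$. The other coordinates of $U^M$ are independent and uniform in $[-1,1]$.

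The shape depends only on the orbit of $Z_M$. It determines the orbit in types $\cox A$ and $\cox B$, and so leaves at most two orbits in type $\cox D$. Letting $\Sym(n)$ permute the intervals, we see that $|\cO|\ge(n)_\tau/(z!\prod_rr!^{a_r}a_r!)$. Since $m_\cO\ge z!\prod_rr!^{a_r}$, we obtain
\begin{equation}\label{e:size}
|\cO|m_\cO\ge(n/e)^\tau\Big/\prod_ra_r! .
\end{equation}

\subsection{A pointwise bound}
Fix $I\subseteq S$. The \emph{inequality of} $\alpha\in S$ is $\langle\alpha,U\rangle<0$ if $\alpha\in I$, and $\langle\alpha,U\rangle>0$ otherwise. For $K\subseteq S$, let $q(K)$ be the probability that the inequalities of all $\alpha\in K$ hold. Thus $q(S)=p(I)$.

Call $i\in\{3,\dots,n-1\}$ a \emph{turn} if exactly one of $\alpha_{i-1}$ and $\alpha_i$ lies in $I$. For $\alpha\in S$, let $[a,b]$ be the smallest interval containing the support of $\alpha$ such that $a$ is a turn or $1$, and $b$ is a turn or $n$. Put $\ell_\alpha\coloneqq b-a+1$. The roots $\alpha_i$ with $\max(a,2)\le i<b$ lie all in $I$ or all outside $I$.

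\begin{lemma}\label{l:energy}
For all $K\subseteq S$ and $\alpha\in S$, we have $q(K\cup\{\alpha\})\ge8^{-\ell_\alpha}q(K)$.
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_s$. After replacing $U$ by $-U$ and $I$ by $S\setminus I$ if necessary, the roots $\alpha_i$ with $\max(a,2)\le i<b$ lie outside $I$. We define $y\in[-1,1]^{[a,b]}$ as follows. If $a$ is a turn, put $y_i=-1$ for $i\le s$ and $y_i=1$ for $i>s$. If $a=1$, choose $y_1,y_2\in[-2/3,2/3]$ such that the inequalities of $\alpha_1$ and, if present, of $\alpha_0$ hold with a margin of at least $1/3$. This is possible in each type. Then put $y_i=y_2$ for $2\le i\le s$ and $y_i=1$ for $i>\max(s,2)$.

In both cases, $y$ weakly satisfies the inequalities of all simple roots supported in $[a,b]$, and it satisfies that of $\alpha$ with a margin of at least $1/3$. Consider the map that replaces $U_i$ by $\frac78y_i+\frac18U_i$ for $i\in[a,b]$. It preserves the inequalities of the roots supported inside $[a,b]$ or disjoint from it. It raises $U_b$, and if $a$ is a turn it lowers $U_a$, so it also preserves the at most two remaining inequalities. Its image satisfies the inequality of $\alpha$, as $\frac78\cdot\frac13>\frac28$. The map is injective with Jacobian $8^{-\ell_\alpha}$.
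\end{proof}

Let $\lambda_i\coloneqq\prod8^{\ell_\alpha}$, where the product runs over the at most three simple roots whose support contains $i$. Put $Q_r\coloneqq\sum_i\lambda_i^r$. We let $\mathcal T$ be the family of all $I$ with
\[
\max_i\lambda_i\le n^{1/10}\qquad\text{and}\qquad Q_3\le C_0n,
\]
where $C_0$ is a large constant.

\begin{lemma}\label{l:typical}
For $I=\Des(U)$, every moment of $\lambda_i$ is bounded uniformly in $i$ and $n$. Moreover, $\PP(I\notin\mathcal T)=O(n^{-2})$.
\end{lemma}
\begin{proof}
If $\ell_\alpha=\ell$, then $U$ is monotone on one of at most $\ell$ intervals of length $\ell-1$. So $\PP(\ell_\alpha=\ell)\le2\ell/(\ell-1)!$. This bounds all moments, and Markov's inequality for the $30$th moment shows $\PP(\max_i\lambda_i>n^{1/10})=O(n^{-2})$.

The variable $\lambda_i^3\one_{\lambda_i\le n^{1/10}}$ depends only on the $U_j$ with $|i-j|=O(\log n)$. The sum of these variables has mean $O(n)$, and changing one coordinate of $U$ changes it by $O(n^{3/10}\log n)$. By the bounded differences inequality, it exceeds $C_0n$ with probability at most $\exp(-cn^{2/5}/(\log n)^2)$.
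\end{proof}

\begin{lemma}\label{l:pointwise}
For $I\in\mathcal T$, the orbits whose shape is not of the form $(0,j,0,0,\dots)$ with $j\le\log n$ contribute $O(\lambda_1^2/n)$ to \eqref{e:orbits}.
\end{lemma}
\begin{proof}
Given $M$, let $K$ be the set of simple roots whose support contains no tied coordinate. Repeated use of Lemma~\ref{l:energy} gives
\[
p_M(I)\le q(K)\le p(I)\prod_{i\text{ tied}}\lambda_i .
\]
The intervals and the value of $z$ leave at most two choices for $M$. By H\"older's inequality, $\sum_i\lambda_{i+1}\cdots\lambda_{i+r}\le Q_r$. Hence $|T_\cO(I)|\le2\lambda_1\cdots\lambda_z\prod_rQ_r^{a_r}/a_r!$. By \eqref{e:size}, a given shape contributes at most
\[
8\,\zeta_z\prod_{r\ge2}\frac{\theta_r^{a_r}}{a_r!},\qquad\text{where}\quad\zeta_z\coloneqq(e/n)^z(\lambda_1\cdots\lambda_z)^2\quad\text{and}\quad\theta_r\coloneqq(e/n)^rQ_r^2 .
\]
For $I\in\mathcal T$, we have $\theta_2=O(1)$ and
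\[
\theta_r\le\frac{e^3C_0^2}n\,(en^{-4/5})^{r-3}\quad(r\ge3),\qquad\zeta_z\le\frac{e\lambda_1^2}n\,(en^{-4/5})^{z-1}\quad(z\ge1).
\]
So the shapes with $z\ge1$ contribute at most $8\exp(\sum_r\theta_r)\sum_{z\ge1}\zeta_z=O(\lambda_1^2/n)$. Those with $z=0$ and $a_r>0$ for some $r\ge3$ contribute at most $8e^{\theta_2}(\exp(\sum_{r\ge3}\theta_r)-1)=O(1/n)$. The remaining ones contribute at most $8\sum_{j>\log n}\theta_2^j/j!=O(1/n)$.
\end{proof}

\subsection{Cancellation for tied pairs}
For the shapes that are left, the pointwise bound is only $O(1)$, and we have to use the signs in $T_\cO$. We write each summand as the conditional expectation of a local function of $U$. Most pairs of these functions are orthogonal.

\begin{lemma}\label{l:pairs}
If $\cO$ has shape $(0,j,0,0,\dots)$ with $j\ge1$, then $\sum_Ip(I)T_\cO(I)^2\le(Cj^8n)^j$.
\end{lemma}
\begin{proof}
A set $M$ of this shape consists of $j$ roots with disjoint two-element supports. Let $p_M(I\mid\xi)$ and $p(I\mid\xi)$ be defined like $p_M(I)$ and $p(I)$, but conditionally on the untied coordinates having the values $\xi$. We claim that
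\begin{equation}\label{e:compare}
p_M(I\mid\xi)^2\le(4j+2)^{2j}(2j)!\;p(I\mid\xi).
\end{equation}
At most $2j$ untied coordinates are adjacent to a tied one. Their values, the negatives of these values and $0$ cut $[-1,1]$ into at most $4j+2$ intervals. Assigning an interval to each of the $j$ free parameters of $U^M$ gives at most $(4j+2)^j$ boxes. If $p_M(I\mid\xi)>0$, one of them has probability $\kappa\ge p_M(I\mid\xi)/(4j+2)^j$ and contains in its interior a point with descent set $I\setminus M$.

Perturb the $2j$ tied coordinates of this point so that its descent set becomes $I$ and these coordinates have distinct absolute values. For $U$, the $2j$ coordinates fall into the same intervals as those of this point with probability $\kappa^2$. Given this, their absolute values are also in the same relative order with probability at least $1/(2j)!$. In that case $\Des(U)=I$. This proves \eqref{e:compare}.

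Now define
\[
f_M(U)\coloneqq(-1)^{|I\cap M|}\,\frac{p_M(I\mid\xi)}{p(I\mid\xi)},
\]
where $I=\Des(U)$ and $\xi$ is the untied part of $U$. By \eqref{e:compare}, the numerator vanishes whenever the denominator does. Therefore
\[
\EE(f_M\mid\Des(U)=I)=(-1)^{|I\cap M|}\,p_M(I)/p(I).
\]
By Jensen's inequality, it suffices to bound $\EE(\sum_Mf_M)^2$, where $M$ runs over the sets with $Z_M\in\cO$. At most $4j$ simple roots involve a tied coordinate, so at most $16^j$ sets $I$ are possible for a given $\xi$. Hence \eqref{e:compare} yields $\EE f_M^2\le(Cj)^{4j}$.

The function $f_M$ depends only on the tied coordinates and their neighbours. Given $M$ and $M'$, list their $2j$ supports with multiplicity. Suppose that one of them, say the support of $\alpha\in M$, neither meets nor is adjacent to any other support in the list. Then the conditional probabilities factorise, so $f_M=f_{\{\alpha\}}f_{M\setminus\{\alpha\}}$. The product $f_{M\setminus\{\alpha\}}f_{M'}$ does not depend on the two coordinates of $\alpha$. Averaging $f_{\{\alpha\}}$ over these two coordinates gives
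\[
\sum_I(-1)^{|I\cap\{\alpha\}|}\,p_{\{\alpha\}}(I\mid\xi)=0,
\]
because $p_{\{\alpha\}}(I\mid\xi)$ does not depend on whether $\alpha\in I$. So $\EE f_Mf_{M'}=0$.

If there is no such support, the union of the supports consists of at most $j$ intervals, each of length at most $4j$. There are at most $n^j(Cj^2)^{2j}$ pairs $(M,M')$ of this kind. Each of them contributes at most $(Cj)^{4j}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sigma}]
The first estimate is part of Lemma~\ref{l:typical}. For the second, we average \eqref{e:orbits} over $I\in\mathcal T$. The orbits covered by Lemma~\ref{l:pointwise} contribute $O(\EE\lambda_1^2/n)=O(1/n)$. By \eqref{e:size} and Lemma~\ref{l:pairs}, the others contribute at most
\[
2\sum_{1\le j\le\log n}j!\,(e/n)^{2j}(Cj^8n)^j\le\sum_{1\le j\le\log n}(Cj^9/n)^j=O(1/n).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{s:main}
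For a finite Coxeter group $W$, let $\mu$ be the joint law of $\Des(w)$ and $\Des(w^{-1})$, and let $\nu$ be the product of its marginals. We write $\dep(W)$ and $H(W)$ for the two distances between them.

\begin{proposition}\label{p:irreducible}
If $W$ is irreducible, then $H(W)^2\asymp\delta(W)$. If in addition $W$ is not dihedral, then $\dep(W)\asymp1/\rk(W)$.
\end{proposition}
\begin{proof}
By \cite[Theorem~5.1]{KS}, an irreducible group with Coxeter number $h$ satisfies $\VV(t)=2\VV(\des)+\rk(W)/h$. So $\des(w)$ and $\des(w^{-1})$ have covariance $\rk(W)/(2h)>0$. In particular, $\mu\ne\nu$, and we may disregard finitely many groups. It remains to consider the classical and the dihedral groups.

Let $W$ be classical. We bound $(\sqrt\mu-\sqrt\nu)^2$ by $(\mu-\nu)^2/\nu$ on $\mathcal T\times\mathcal T$, and by $\mu+\nu$ elsewhere. Then \eqref{e:CS} and Theorem~\ref{t:sigma} give
\[
H(W)^2\le\Bigl(\sum_{I\in\mathcal T}p(I)\sigma(I)\Bigr)^2+4\sum_{I\notin\mathcal T}p(I)=O(n^{-2}).
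\]

For the lower bound, let $Y$ be the product of the standardised cardinalities of the two descent sets. We have $\VV(\des)\asymp n$ by \cite[Theorem~4.1]{KS}, so the means of $Y$ under $\mu$ and $\nu$ differ by at least $c/n$. Splitting $S$ into three classes of roots with disjoint supports writes $\des$ as a sum of three sums of independent indicators. Hence its standardised eighth moment is bounded, and so is the mean of $Y^4$ under $\mu$ and under $\nu$. For any $R>0$, the Cauchy--Schwarz inequality now gives
\[
\frac cn\le\sum|Y|\,|\mu-\nu|\le2R\dep(W)+H(W)\Bigl(2\sum Y^2\one_{|Y|>R}(\mu+\nu)\Bigr)^{1/2}\le2R\dep(W)+\frac C{Rn}.
\]
Taking $R$ to be a large constant, we get $\dep(W)\ge c/n$. By \eqref{e:hell}, both distances are of order $1/n$.

Now let $W=\cox I_2(m)$. Then $\mu(\emptyset,\emptyset)=\mu(S,S)=1/(2m)$, and each of the four pairs of singletons has probability $1/4+O(1/m)$. So $H(W)^2\le2\dep(W)=O(1/m)$. On the other hand, $\nu(\emptyset,\emptyset)=1/(2m)^2$, and this pair alone shows $H(W)^2\ge c/m$.
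\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The last assertion is contained in Proposition~\ref{p:irreducible}. The affinity of an irreducible group is positive, and by the same proposition it is at least $1/2$ for all but finitely many of them. Hence $-\log(1-H(W)^2/2)\asymp\delta(W)$ for irreducible $W$.

The components of a uniform element of a product are independent and uniform, and descent sets are formed componentwise. So both sides of this estimate are additive over the irreducible components. Therefore every finite Coxeter group satisfies
\[
e^{-C\delta(W)}\le1-H(W)^2/2\le e^{-c\delta(W)}.
\]
By \eqref{e:hell}, $\dep(W_n)$ tends to $0$ if and only if the affinity tends to $1$, and it tends to $1$ if and only if the affinity tends to $0$.
\end{proof}

Chatterjee and Diaconis \cite{CD} call a statistic on $\Sym(n)$ \emph{local of degree $k$} if it has the form $\sum_if_i$, where $f_i$ depends only on the relative order of $w(i+1),\dots,w(i+k)$. For two such statistics $F,G$ with summands bounded by $1$, they show that the standardised sum $F(w)+G(w^{-1})$ is within Wasserstein distance $Ck^3(n^{1/2}s^{-2}+ns^{-3})$ of the Gaussian, where $s^2$ is its variance. Theorem~\ref{t:local} reduces such questions to the one-sided case. For instance, it gives the following bound in the Kolmogorov distance.

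\begin{corollary}
Let $F$ and $G$ be as above, let $s^2\coloneqq\VV(F)+\VV(G)>0$ and let $N$ be a standard Gaussian. Then
\[
\sup_{u\in\mathbb R}\Bigl|\PP\Bigl(\frac{F(w)+G(w^{-1})-\EE F-\EE G}s\le u\Bigr)-\PP(N\le u)\Bigr|\le\frac{Ck^2n}{s^3}+\frac{Ck^{20}(\log n)^{10}}n .
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{t:local}, we may replace $w^{-1}$ by an independent uniform permutation at the cost of the second term. The at most $2n$ summands then form a $k$-dependent sequence. By \cite[Theorem~2.6]{CS}, a $k$-dependent sum of centred variables $X_i$ with total variance one is within Kolmogorov distance $Ck^2\sum_i\EE|X_i|^3$ of the Gaussian.
\end{proof}

\begin{example}
We give some illustrations of the two theorems.
\begin{itemize}
\item[(i)] In the classical types, the law of $t$ is within total variation distance $O(1/n)$ of the convolution of two Eulerian distributions. The CLTs for $t$ in \cite{Vat,CD,Ro}, which are the input to \cite{BR,Fer}, thus follow from the CLT for $\des$.
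\item[(ii)] The bound $H=O(1/n)$ gives $|\mu(E)-\nu(E)|=O(\sqrt{\nu(E)}/n+n^{-2})$ for every event $E$. As the Eulerian point probabilities are $O(n^{-1/2})$, we get, uniformly in $a$ and $b$,
\[
\PP(\des(w)=a,\ \des(w^{-1})=b)=\PP(\des(w)=a)\,\PP(\des(w)=b)+O(n^{-3/2}).
\]
\item[(iii)] In $\Sym(n)$, consider the major index, the peak set, the length of the longest increasing run, and the set of all occurrences of all consecutive patterns of length at most $n^{1/21}$. Taken together, these data for $w$ are asymptotically independent of the same data for $w^{-1}$.
\item[(iv)] Let $W$ be a product of $N$ copies of $\cox A_m$, where $m\to\infty$. The correlation of $\des(w)$ and $\des(w^{-1})$ tends to zero, whatever $N$ is. The two descent sets, however, are asymptotically independent if and only if $N=o(m^2)$. If $N/m^2\to\infty$, their joint law is asymptotically singular to the product law.
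\item[(v)] For $W_n=\prod_{i=n}^{2n}\cox I_2(i^2)$, the descent sets are asymptotically independent, although $t$ has bounded variance and satisfies no CLT.
\end{itemize}
\end{example}

\appendix
\section{Cells and the two-sided Coxeter complex}\label{a:cells}
In this appendix, $W$ is again of type $\cox A_{n-1}$, $\cox B_n$ or $\cox D_n$. We draw two further conclusions from Theorem~\ref{t:sigma}.

\subsection{Kazhdan--Lusztig cells}
Kazhdan and Lusztig \cite{KL} partition $W$ into \emph{left cells}, on each of which $\Des$ is constant. Every left cell $\cC$ carries a representation of $W$ with a basis $(e_u)_{u\in\cC}$, on which the reflection $s_\alpha$ in a simple root $\alpha$ acts as follows. If $\alpha\in\Des(u^{-1})$, then $s_\alpha e_u=-e_u$. Otherwise, $s_\alpha e_u-e_u$ is a linear combination of the $e_v$ with $\alpha\in\Des(v^{-1})$. The characters $\chi_\cC$ of these representations add up to the regular character $\chi_{\mathrm{reg}}$.

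\begin{theorem}\label{t:cells}
Let $\cC(w)$ be the left cell of a uniform element $w\in W$. Then
\[
\dep(\Des(w^{-1}),\cC(w))=O(n^{-1/2}).
\]
\end{theorem}
\begin{proof}
Let $K\subseteq S$. The images of the operators $1-s_\alpha$ with $\alpha\in S\setminus K$ span the same space as the vectors $e_u$ with $\Des(u^{-1})\not\subseteq K$. The quotient by this space is the space of coinvariants of $W_{S\setminus K}$, which has dimension $\langle\pi_K,\chi_\cC\rangle$. By inclusion--exclusion, exactly $\langle\chi_I,\chi_\cC\rangle$ elements $u\in\cC$ satisfy $\Des(u^{-1})=I$.

The function $\vartheta_I\coloneqq\chi_I-p(I)\chi_{\mathrm{reg}}$ vanishes at $1$ and agrees with $\chi_I$ elsewhere. At $(I,\cC)$, the joint law and the product law differ by $\langle\vartheta_I,\chi_\cC\rangle/|W|$. Letting $\psi$ run over the irreducible characters, we obtain
\[
\sum_\cC\frac{|\langle\vartheta_I,\chi_\cC\rangle|}{|W|}\le\sum_\psi\frac{\psi(1)\,|\langle\vartheta_I,\psi\rangle|}{|W|}\le\sqrt{\frac{\langle\vartheta_I,\vartheta_I\rangle}{|W|}}=p(I)\sqrt{\sigma(I)} .
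\]
The left hand side is also at most $2p(I)$. We use the first bound for $I\in\mathcal T$ and the second one otherwise. The claim follows from Theorem~\ref{t:sigma} and the Cauchy--Schwarz inequality.
\end{proof}

In $\Sym(n)$, the left cells are the fibres of the Robinson--Schensted recording tableau \cite{KL}. Inverting $w$, we see that $\Des(w)$ is asymptotically independent of the insertion tableau of $w$. In particular, it is asymptotically independent of the shape of this tableau, and hence of the length of a longest increasing subsequence.

\subsection{Flag \texorpdfstring{$h$}{h}-vectors}
The numbers $h_I\coloneqq\chi_I(1)$ form the flag $h$-vector of the Coxeter complex. The numbers $h_{I,J}\coloneqq\langle\chi_I,\chi_J\rangle$ form the flag $h$-vector of its two-sided analogue, see \cite{Pet}. The next statement expresses the second vector through the first, outside an exceptional family.

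\begin{corollary}
Let $n$ be large and $1/n\le\varepsilon\le1$. There is a family $\mathcal T_\varepsilon$ of subsets of $S$ that contains the descent sets of at least $(1-\varepsilon)|W|$ elements, such that for all $I,J\in\mathcal T_\varepsilon$,
\[
h_{I,J}=\frac{h_Ih_J}{|W|}\Bigl(1+O\Bigl(\frac1{\varepsilon n}\Bigr)\Bigr).
\]
\end{corollary}
\begin{proof}
Let $\mathcal T_\varepsilon$ consist of all $I\in\mathcal T$ with $\sigma(I)\le C/(\varepsilon n)$. If $C$ is large, it has probability at least $1-\varepsilon$ by Theorem~\ref{t:sigma} and Markov's inequality. Now apply \eqref{e:CS}.
\end{proof}

\end{document}
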